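\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cf}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
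\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\newcommand{\TV}{\Tr_{\mathrm{Vol}}}

\title{Non-Commutative Chern Numbers for Arbitrary Point Patterns\\ at the Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topological phases of amorphous matter are detected by evaluating a real-space Chern number
on a single sample. Bourne and Prodan identified this number with a Fredholm index for
almost every member of an ergodic family of Delone sets, when all Sobolev norms of the Fermi
projection are finite. We prove an index formula for each individual configuration, on any
locally finite subset of $\R^d$, with no measure and no covariance. If the commutators of the
Fermi projection or unitary with slowly varying functions tend to zero in the Schatten norm of
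order $d+2$, then the smoothly truncated Chern numbers converge to an integer, with an
explicit error bound. This integer is the index pairing whenever the commutator with the
Dirac phase is compact. For stationary systems, $d/(d+2)$ derivatives in $L^{d+2}$ suffice.
The exponent $d+2$ is optimal in every dimension: beyond it, there are ergodic systems of
index zero whose Chern number is any prescribed real number.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Quantized responses have been found in solids and meta-materials with no underlying
lattice \cite{AS,MNH}. In two dimensions, the quantity computed for such a system is
\begin{equation}\label{eq:hall}
 -2\pi i\,\TV\big(P\big[[X_1,P],[X_2,P]\big]\big),
\end{equation}
where $P$ is the Fermi projection, $X_j$ are the position operators and $\TV$ is the trace
per volume. There is a similar expression in every dimension $d$, involving a unitary when $d$
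is odd. For disordered crystals, these Chern numbers were identified with Fredholm indices
in \cite{BES,PLB,PS}. Bourne and Prodan \cite{BP} extended the identification to Delone sets.
Their theorems require an ergodic measure on the space of patterns and hold almost surely. In
the mobility gap regime they also require all derivatives of $P$ to lie in all
non-commutative $L^p$-spaces with $p<\infty$.

Several of these assumptions have since been relaxed. Bourne and Mesland \cite{BM} treat
invariant measures on Delone hulls through an averaged, semifinite index. Schulz-Baldes and
Stoiber \cite{SS} prove a semifinite index theorem for von Neumann algebras with an invariant
trace, for symbols in $W^{1,p}$ with $d<p\le d+1$, and with $p=d$ if $d\ge2$. Without an
invariant trace, the results we know of assume strong decay. They include the two-dimensional
theorems of \cite{EGS,MMP}, the quantization of half-space and partition pairings for finite
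propagation operators in all dimensions \cite{LT}, and the spectral localizer results of
\cite{St,JBG}. Three questions remain.
\begin{enumerate}
\item[(i)] Does the Chern formula hold for a given configuration on a given pattern, which may
have arbitrarily large holes and clusters?
\item[(ii)] How fast does its finite-volume version converge?
\item[(iii)] How much regularity does the formula need?
\end{enumerate}

Theorem~\ref{thm:main} answers (i) and (ii). For any locally finite pattern and even $d$,
suppose that
\begin{equation}\label{eq:intro}
 \lim_{R\to\infty}\big\|[f(X/R),P]\big\|_{d+2}=0\qquad\text{for all } f\in C_c^\infty(\R^d),
\end{equation}
where $\|\cdot\|_q$ is the Schatten norm. Then the Chern number, truncated by any smooth window
of radius $R$, converges to an integer. The error is bounded by the $(d+2)$-th power of such
commutator norms. The integer equals the index pairing when $P$ commutes with the Dirac phase
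up to compacts, which is the usual condition for that pairing to be defined. The same holds
for unitaries when $d$ is odd. All these hypotheses follow from the single condition
\begin{equation}\label{eq:intro2}
 \sum_{x,y}\Big(\frac{|x-y|}{1+|x|+|y|}\Big)^{d+2}\|P_{xy}\|_2^2<\infty .
\end{equation}
The formulas of \cite{BP} are recovered, with the ordinary trace per volume, in
Corollary~\ref{cor:every} and Theorem~\ref{thm:stat}. The latter covers all stationary
patterns of finite intensity, Poisson patterns among them. It also reaches the fractional
space $W^{d/(d+2),\,d+2}$, in which no full derivative is required.

Theorems~\ref{thm:sharp} and \ref{thm:sharp2} answer (iii). In \eqref{eq:intro}, in
\eqref{eq:intro2} and in the scale $W^{d/q,q}$, the exponent $d+2$ cannot be increased, and in
\eqref{eq:intro} convergence to zero cannot be weakened to boundedness. For $d=1$ and
translation invariant scalar unitaries, this is the problem of recovering a winding number
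from Fourier coefficients. There the threshold $W^{1/3,3}$ goes back to Kahane and Brezis
\cite{Ka,Br}, and its sharpness is the subject of \cite{BK,Ci,FI}. To our knowledge, the
threshold had not been identified for $d\ge2$, or for aperiodic systems.

Our main tool is an estimate at one fixed scale. We wrap a ball of the pattern around a sphere
and show that the Chern cochain obeys the rules of exterior calculus, up to errors containing
$d+2$ commutators. It is therefore nearly a multiple of the integral over the sphere, and a Bott
element shows that the multiple is nearly an integer. The algebra is a quantitative form of
arguments of Helton and Howe \cite{HH} and Connes \cite{Co}. The integer is the Bott index of
almost commuting matrices \cite{EL,HL}. For $d=2$, Hastings and Loring \cite{HL} already
approximated it by a cubic trace, with an error involving the matrix size and operator norms.

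\section{Patterns and their Chern numbers}

\subsection{Definitions and examples}

A \emph{pattern} is a set $\calL\subset\R^d$, $d\ge1$, with finitely many points in each bounded
set. Let $\calH=\C^N\otimes\ell^2(\calL)$. Functions on $\R^d$ act by multiplication,
$f_R(x)=f(x/R)$, and $\chi_r$ is the indicator of the open ball $B_r$ about the origin. The
matrix blocks of an operator $a$ are $a_{xy}$, and $\partial_ja=[X_j,a]$ is the matrix
$(x_j-y_j)a_{xy}$, which need not be bounded. Throughout, $n=\lfloor d/2\rfloor$ and
$\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{defn}
A \emph{flat Hamiltonian} $S$ and its grading $J$ are given by
\[
 S=2P-1,\quad J=1\quad(d\text{ even}),\qquad
 S=\begin{pmatrix}0&U^*\\U&0\end{pmatrix},\quad
 J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad(d\text{ odd}),
\]
where $P$ is an orthogonal projection and $U$ is a unitary on $\calH$.
\end{defn}

In both cases $S=S^*$, $S^2=1$ and $JS=(-1)^dSJ$. Put
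\[
 c_{2n}=\frac{(-2\pi i)^n}{2^{2n+1}\,n!},\qquad
 c_{2n+1}=-\frac{(-2\pi i)^n\,n!}{2\,(2n+1)!}.
\]
Whenever they make sense, the Chern form and the trace per volume are
\[
 \cf(S)=c_d\sum_{\rho\in\Sym_d}(-1)^\rho JS\prod_{j=1}^d\partial_{\rho(j)}S,\qquad
 \TV(a)=\lim_{R\to\infty}\frac{\Tr(\chi_Ra\chi_R)}{|B_R|}.
\]
The following truncation of $\TV\,\cf(S)$ exists for every $S$.

\begin{defn}
A \emph{window} is a function $0\le w\in C_c^\infty(B_1)$ with $\int w^{d+1}=1$. The
\emph{finite-volume Chern number} is
\begin{equation}\label{eq:chR}
 \Ch^w_R(S)=\frac{c_d}{R^d}\sum_{\rho\in\Sym_d}(-1)^\rho
 \Tr\Big(w_RJS\prod_{j=1}^dw_R\,\partial_{\rho(j)}S\Big),
\end{equation}
where all matrices are compressed to $B_R$.
\end{defn}

Write $\vol[x_0,\dots,x_d]=\det(x_1-x_0,\dots,x_d-x_0)$ for points $x_j\in\R^d$. Expanding the
trace gives
\begin{equation}\label{eq:kernel}
 \Ch^w_R(S)=\frac{c_d}{R^d}\sum_{x_0,\dots,x_d\in\calL}\vol[x_0,\dots,x_d]\,
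 \tr\big(JS_{x_0x_1}S_{x_1x_2}\cdots S_{x_dx_0}\big)\prod_{j=0}^dw_R(x_j).
\end{equation}

\begin{example}
Only tuples of distinct points contribute to \eqref{eq:kernel}. So for $d=2$ and
$P_w=w_R^{1/2}Pw_R^{1/2}$,
\[
 \Ch^w_R(S)=-2\pi i\,R^{-2}\Tr\big(P_w\big[[X_1,P_w],[X_2,P_w]\big]\big),
\]
which is \eqref{eq:hall} evaluated on a smoothly truncated projection. $\Diamond$
\end{example}

\subsection{Locality and the index pairing}

\begin{defn}
For $1\le q<\infty$, we call $S$ \emph{$q$-local} if $\|[f_R,S]\|_q\to0$ as $R\to\infty$ for
every $f\in C_c^\infty(\R^d)$.
\end{defn}

The condition becomes weaker as $q$ increases. If $S$ has finite range and $\calL$ is uniformly
discrete, then $\|[f_R,S]\|_q=O(R^{d/q-1})$, so $S$ is $q$-local for all $q>d$.

Fix a smooth function $\theta$ on $[0,\infty)$ with $\theta(r)=r$ near $0$, $\theta'>0$ on
$[0,2)$ and $\theta=\pi$ on $[2,\infty)$. Let $\hat x=x/|x|$, with $\hat0=e_1$. The smooth map
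\[
 \xi=(\xi_0,\dots,\xi_d):\R^d\to\Sp^d,\qquad
 \xi(x)=\big(\cos\theta(|x|),\ \hat x\sin\theta(|x|)\big),
\]
is constant outside $B_2$. It maps $B_2$ diffeomorphically onto the punctured sphere and
preserves the orientation. We measure locality at scale $R$ by
\[
 \eps_R=\max_{0\le j\le d}\big\|[\xi_j(X/R),S]\big\|_{d+2},
\]
which tends to zero if $S$ is $(d+2)$-local.

Let $\Gamma^1,\dots,\Gamma^d$ be anticommuting self-adjoint unitaries on $\C^{2^n}$ and set
$\Gamma^0=(-i)^n\Gamma^1\cdots\Gamma^d$. For even $d$ this is a grading. For odd $d$ we choose
the representation with $\Gamma^0=1$. The Dirac phase is $F=\sum_{j=1}^d\hat X_j\Gamma^j$. It
differs by a compact operator from the bounded transform of $\sum_jX_j\Gamma^j$ used in
\cite{BP}. When $[F,S]$ is compact, the index pairing is
\[
 \Ind(S)=\Index(PF_+P)\quad(d\text{ even}),\qquad
 \Ind(S)=\Index(\Pi U\Pi)\quad(d\text{ odd}).
\]
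Here $F_+$ is the corner of $F$ from $\Gamma^0=1$ to $\Gamma^0=-1$, $\Pi=\frac12(1+F)$, and the
operators act within the ranges of $P$ and $\Pi$.

\section{Approximate differential calculus on the sphere}\label{sec:calc}

In this section $\calL$, $S$ and $R$ are arbitrary and $\eps=\eps_R$. A smooth function $f$ on
$\R^{d+1}$, with coordinates $y_0,\dots,y_d$, acts as $f(\xi(X/R))$. This operator is a scalar
plus a finite rank operator, and it depends only on finitely many values of $f$ on $\Sp^d$. The
derivation $\delta f=[f,S]$ takes finite rank values, and
\begin{equation}\label{eq:parity}
 S\,\delta f=-\delta f\,S,\qquad J\,\delta f=(-1)^d\,\delta f\,J .
\end{equation}
For $\psi_k(y)=e^{ik\cdot y}$, Duhamel's formula gives
$\|\delta\psi_k\|_{d+2}\le\eps\sum_j|k_j|$. We cut $f$ off to the ball of radius $2$, on which
all $C^l$ norms are taken, and expand it in a Fourier series. This gives
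\begin{equation}\label{eq:fourier}
 \|\delta f\|_{d+2}\le C\|f\|_{C^{d+3}}\,\eps .
\end{equation}
We write $A\approx B$ if $|A-B|$ is at most $C\eps^{d+2}$ times the product of the $C^l$ norms
of the functions or forms involved, where $C$ and $l$ depend only on $d$.

\subsection{The Chern cochain}

For $k\equiv d$ mod $2$, define
\begin{align*}
 \phi_k(f_0,\dots,f_k)&=\Tr(JSf_0\,\delta f_1\cdots\delta f_k),\\
 \Phi(f_0;f_1,\dots,f_d)&=\sum_{\rho\in\Sym_d}(-1)^\rho\phi_d(f_0,f_{\rho(1)},\dots,f_{\rho(d)}).
\end{align*}
If $k=0$, we only allow arguments that act with finite rank. The Hochschild coboundary is
\[
 b\phi_k(f_0,\dots,f_{k+1})=\sum_{i=0}^k(-1)^i\phi_k(\dots,f_if_{i+1},\dots)
 +(-1)^{k+1}\phi_k(f_{k+1}f_0,f_1,\dots,f_k).
\]
The next identity is the periodicity relation for Fredholm modules \cite{Co}. It is the origin
of the exponent $d+2$.

\begin{lemma}\label{lem:b}
$b\phi_k(f_0,\dots,f_{k+1})=-\frac12\Tr(JS\,\delta f_0\cdots\delta f_{k+1})$.
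\end{lemma}

\begin{proof}
The sum over $i$ telescopes to $(-1)^k\Tr(JSf_0\,\delta f_1\cdots\delta f_k\,f_{k+1})$. Put
$Y=\delta f_1\cdots\delta f_{k+1}$. Cyclicity and \eqref{eq:parity} give
\[
 b\phi_k(f_0,\dots,f_{k+1})=(-1)^k\Tr(J\,\delta f_{k+1}\,f_0\,\delta f_1\cdots\delta f_k)=\Tr(Jf_0Y).
\]
They also give $\Tr(JSf_0SY)=(-1)^{k+1+d}\Tr(Jf_0Y)=-\Tr(Jf_0Y)$. As $S\,\delta f_0=Sf_0S-f_0$,
we obtain $\Tr(JS\,\delta f_0\,Y)=-2\Tr(Jf_0Y)$.
\end{proof}

\begin{lemma}\label{lem:rules}
With $\mathbf f=(f_2,\dots,f_d)$, we have
\begin{enumerate}
\item[(i)] $\Phi(1;f_1,\dots,f_d)=0$;
\item[(ii)] $\Phi(f_0;gh,\mathbf f)\approx\Phi(f_0g;h,\mathbf f)+\Phi(f_0h;g,\mathbf f)$;
\item[(iii)] $\Phi(f_0;g,\mathbf f)\approx\sum_{j=0}^d\Phi\big(f_0\frac{\partial g}{\partial y_j};y_j,\mathbf f\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After subtracting constants, the $f_j$ have finite rank. For $d=1$, the left side is
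$-2\Tr(Jf_1)=0$. For $d\ge2$, Lemma~\ref{lem:b} shows that it is the antisymmetrization of
$-2b\phi_{d-2}(f_1,\dots,f_d)$. Each term of this coboundary is symmetric in two arguments, so
the antisymmetrization vanishes.

(ii) Sum $(-1)^\sigma b\phi_d(f_0,\sigma)$ over all orderings $\sigma$ of
$(g,h,f_2,\dots,f_d)$ in which $g$ precedes $h$. Terms that multiply two neighbours in $\sigma$,
other than the pair $g,h$, cancel when these neighbours are exchanged. Terms that multiply
$f_0$ by some $f_j$ cancel when $f_j$ is moved from the front of $\sigma$ to the back. What
remains is
\[
 \Phi(f_0g;h,\mathbf f)-\Phi(f_0;gh,\mathbf f)+\Phi(f_0h;g,\mathbf f).
\]
Each summand is $\approx0$ by Lemma~\ref{lem:b}, H\"older's inequality and \eqref{eq:fourier}.

(iii) We omit $\mathbf f$. For $0\le t\le1$,
\[
 \frac{d}{dt}\Phi(f_0\psi_{(1-t)k};\psi_{tk})
 =\Phi\big(f_0\psi_{(1-t)k};(ik\cdot y)\psi_{tk}\big)
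 -\Phi\big(f_0\psi_{(1-t)k}(ik\cdot y);\psi_{tk}\big).
\]
By (ii), the right side is $\approx\Phi(f_0\psi_k;ik\cdot y)$, with a constant that grows
polynomially in $k$. Integrating and using $\delta1=0$ proves the claim for $g=\psi_k$. The
general case follows by summing the Fourier series of $g$.
\end{proof}

Define a linear functional $\Lambda$ on smooth $d$-forms on $\R^{d+1}$ by
\[
 \Lambda(h\,dy_{j_1}\wedge\dots\wedge dy_{j_d})=\Phi(h;y_{j_1},\dots,y_{j_d}).
\]
Let $\eta_0=\iota_y(dy_0\wedge\dots\wedge dy_d)$, where $\iota_y$ is contraction with the radial
vector field. It restricts to the volume form of $\Sp^d$. Define $\lambda\in\C$ by
\begin{equation}\label{eq:lambda}
 |\Sp^d|\,\lambda=\Lambda(\eta_0)=\sum_{\rho\in\Sym_{d+1}}(-1)^\rho\phi_d(y_{\rho(0)},\dots,y_{\rho(d)}).
\end{equation}

\begin{prop}\label{prop:int}
$\Phi(f_0;f_1,\dots,f_d)\approx\lambda\int_{\Sp^d}f_0\,df_1\wedge\dots\wedge df_d$.
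\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:rules}(iii) in each slot gives
$\Phi(f_0;f_1,\dots,f_d)\approx\Lambda(f_0\,df_1\wedge\dots\wedge df_d)$. For a $(d-1)$-form
$\alpha=\sum_Ih_I\,dy_I$, it follows that
\begin{equation}\label{eq:null}
 \Lambda(d\alpha)\approx\sum_I\Phi(1;h_I,y_I)=0,\qquad
 \Lambda(d|y|^2\wedge\alpha)\approx\sum_I\Phi(h_I;|y|^2,y_I)=0,
\end{equation}
by Lemma~\ref{lem:rules}(i) and because $|y|^2$ acts as $1$.

Given a $d$-form $\eta$, let $\eta'=\eta-|\Sp^d|^{-1}(\int_{\Sp^d}\eta)\,\eta_0$. By Hodge
theory, the pull-back of $\eta'$ to $\Sp^d$ has a primitive that depends linearly and
continuously on $\eta$ in the $C^\infty$ topology. Extend it radially and cut it off, to get a
form $\alpha$ on $\R^{d+1}$. Then $\eta''=\eta'-d\alpha$ pulls back to zero, so
$d|y|^2\wedge\eta''=0$ at all points of $\Sp^d$. Contracting gives
$2\eta''=d|y|^2\wedge\iota_y\eta''$ at these points. Since $\Lambda$ only sees the values of the
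coefficients on $\Sp^d$, \eqref{eq:null} gives $\Lambda(\eta')\approx0$. This says that
$\Lambda(\eta)\approx\lambda\int_{\Sp^d}\eta$.
\end{proof}

\subsection{The Bott integer}

For small $\eps$, define
\begin{align}
 m_R&=\tfrac12\Tr\big(\sgn(PGP)+P\Gamma^0\big),& G&=\sum_{j=0}^dy_j\Gamma^j,&&d\text{ even},\label{eq:meven}\\
 m_R&=-\tfrac1{2\pi i}\Tr\log(u^*U^*uU),& u&=y_0+i\sum_{j=1}^dy_j\Gamma^j,&&d\text{ odd}.\label{eq:modd}
\end{align}
The sign function is taken in the range of $P$. The next proof uses that the lower Chern
characters of $G$ and $u$ vanish identically, as in \cite{CL}.

\begin{prop}\label{prop:bott}
There is $\eps_0>0$, depending only on $d$, such that for $\eps\le\eps_0$ the number $m_R$ is a
well-defined integer and $m_R\approx c_d\lambda$.
\end{prop}

\begin{proof}
Among anticommuting generators, a product of an odd number of factors has trace zero unless
every generator occurs, because a missing generator anticommutes with the product.

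\emph{Even $d$.} The finite rank operator $K=[G,S]$ anticommutes with $G$ and $S$. Choose
$\eps_0$ so that $\|K\|_{d+2}\le C\eps\le\frac12$. The operator $A=PGP$ satisfies
$A^2=P(1+K^2/4)$, so $\sgn A=A(1+K^2/4)^{-1/2}$. Since $G+\Gamma^0$ has finite rank, $m_R$ is
the trace of the finite rank difference of the projections
\begin{equation}\label{eq:EE}
 E=\tfrac12(P+\sgn A),\qquad E'=\tfrac12P(1-\Gamma^0).
\end{equation}
Hence it is an integer. We have $\Tr P(G+\Gamma^0)=0$, and $\Tr GK^{2k}=0$ for $k\ge1$ because
$G$ anticommutes with $K$. Therefore
\[
 m_R=\frac14\sum_{k\ge1}\binom{-1/2}{k}4^{-k}\Tr(SGK^{2k}).
\]
The terms with $k<n$ vanish under the Clifford trace. Those with $k>n$ sum to
$O(\eps^{d+2})$. As $\tr(\Gamma^0\cdots\Gamma^d)=(2i)^n$, \eqref{eq:lambda} gives
$\Tr(SGK^d)=(2i)^n|\Sp^d|\lambda$. Finally $\binom{-1/2}{n}|\Sp^{2n}|=2(-\pi)^n/n!$, so the term
$k=n$ is $c_d\lambda$.

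\emph{Odd $d$.} Write $f^U=U^*fU$, $\Delta=u^U-u$ and $V=u^*u^U$. Choose $\eps_0$ so that
$\|\Delta\|_{d+2}\le C\eps\le\frac12$. Since $u+1$ has finite rank, $\det V=1$ and $m_R$ is an
integer. The expansion
$\vartheta=\sin\vartheta\sum_k\frac{(k!)^2}{(2k+1)!}(2-2\cos\vartheta)^k$, valid for
$|\vartheta|<\pi$, gives
\begin{gather*}
 m_R=-\frac1{4\pi i}\sum_{k\ge0}\frac{(k!)^2}{(2k+1)!}\,t_k,\\
 t_k=\Tr\big((V-V^*)(2-V-V^*)^k\big)=\Tr\big((u+u^U)^*\Delta(\Delta^*\Delta)^k\big).
\end{gather*}
The terms with $k>n$ sum to $O(\eps^{d+2})$. Replacing every $\Gamma^j$, $j\ge1$, by $-\Gamma^j$
turns $u$ into $u^*$ and $V$ into $uV^*u^*$, so it reverses the sign of $t_k$. Thus only
monomials with an odd number of Clifford factors contribute. It follows that $t_k=0$ for $k<n$,
and that in $t_n$ each of $y_0,\dots,y_d$ occurs exactly once. As
$\tr(\Gamma^1\cdots\Gamma^d)=(2i)^n$,
\[
 t_n=i(2i)^n\sum_{\rho\in\Sym_{d+1}}(-1)^\rho
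 \Tr\Big((y_{\rho(0)}+y_{\rho(0)}^U)\prod_{j=1}^d(y^U_{\rho(j)}-y_{\rho(j)})\Big).
\]
On the other hand, $S\,\delta f=\mathrm{diag}(f^U-f,\,UfU^*-f)$ and \eqref{eq:parity} give
\[
 \phi_d(f_0,\dots,f_d)=(-1)^n\Tr\Big((f_0+f_0^U)\prod_{j=1}^d(f_j^U-f_j)\Big).
\]
So $t_n=i(-2i)^n|\Sp^d|\lambda$. With $|\Sp^{2n+1}|=2\pi^{n+1}/n!$, the term $k=n$ is again
$c_d\lambda$.
\end{proof}

\section{The local index formulas}

\subsection{The general case}

We can now state our main result.

\begin{thm}[Even and odd formulas]\label{thm:main}
Let $S$ be a $(d+2)$-local flat Hamiltonian over any pattern in $\R^d$.
\begin{enumerate}
\item[(i)] There is an integer $\Ch(S)$ such that $\lim_{R\to\infty}\Ch_R^w(S)=\Ch(S)$ for
every window $w$.
\item[(ii)] There are $\eps_*,C,l>0$, depending only on $d$ and the fixed function $\theta$,
such that
\[
 \big|\Ch^w_R(S)-\Ch(S)\big|\le C\,\|w\|_{C^l}^{d+1}\,\eps_R^{\,d+2}
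 \qquad\text{whenever }\ \sup_{r\ge R}\eps_r\le\eps_* .
\]
\item[(iii)] If $[F,S]$ is compact, then $\Ch(S)=\Ind(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi$ be the antisymmetrization of $\phi_d$ in all of its arguments. When the commutators
are expanded, words with two adjacent functions cancel. Hence, for functions of finite rank,
\begin{equation}\label{eq:Psi}
\begin{aligned}
 \Psi(f_0,\dots,f_d)&=\sum_{i=0}^d(-1)^i\Phi(f_i;f_0,\dots,\widehat{f_i},\dots,f_d)\\
 &=\sum_{\rho\in\Sym_{d+1}}(-1)^\rho\Tr\big(Jf_{\rho(0)}Sf_{\rho(1)}S\cdots f_{\rho(d)}S\big).
\end{aligned}
\end{equation}
Take $f=(f_0,\dots,f_d)=(w,x_1w,\dots,x_dw)$. Transport these functions to $\Sp^d$ by $\xi$ and
extend them to $\R^{d+1}$, which changes their $C^l$ norms by bounded factors. By
\eqref{eq:kernel}, $\Ch_R^w(S)=c_d\Psi(f_0,\dots,f_d)$. By Proposition~\ref{prop:int},
\[
 \Psi(f_0,\dots,f_d)\approx\lambda\int_{\R^d}
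 \det\Big(f,\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_d}\Big)dx
 =\lambda\int w^{d+1}=\lambda .
\]
Proposition~\ref{prop:bott} now gives
\[
 |\Ch_R^w(S)-m_R|\le C\|w\|_{C^l}^{d+1}\eps_R^{\,d+2}\qquad\text{if }\eps_R\le\eps_0 .
\]
Fix one window and choose $\eps_*\le\eps_0$ so that, for this window, the right side is at most
$\frac13$ when $\eps_R\le\eps_*$. Since $\Ch_R^w(S)$ is continuous in $R$, the integer $m_R$ is
constant on each interval where $\eps_R\le\eps_*$. Let $\Ch(S)$ be its value for large $R$. This
proves (i) and (ii).

For (iii), put $F_R=s(|X|/R)F$, with $s=\sin(\theta/2)$ for even $d$ and $s=\theta/\pi$ for odd
$d$. Then $F_R-F$ has finite rank, and
\begin{equation}\label{eq:FR}
 [F_R,S]=s(|X|/R)\,[F,S]+[s(|X|/R),S]\,F\longrightarrow0\quad\text{in norm}.
\end{equation}
Indeed, $s(|X|/R)\to0$ strongly and $[F,S]$ is compact, while $1-s(|x|)$ is a uniform limit of
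functions in $C_c^\infty$. We use the relative index $\ind$ recalled in
Section~\ref{app:ind}.

\emph{Even $d$.} For a self-adjoint contraction $T$ that anticommutes with $\Gamma^0$, the
operator
\[
 G(T)=(1-2T^2)\Gamma^0+2T\sqrt{1-T^2}
\]
is a self-adjoint unitary. The operator $G$ in \eqref{eq:meven} is $G(F_R)$. Work in the range
of $P$, and let $T=PF_RP$ and $E_T=\frac12(1+G(T))$. With $E,E'$ as in \eqref{eq:EE},
\[
 E_T-E'=(1-T^2)\Gamma^0+T\sqrt{1-T^2},\qquad (E_T-E')^2=1-T^2 .
\]
So $E_T-E'$ is compact, and its eigenspaces for $\pm1$ span $\Ker T$, where it equals
$\Gamma^0$. Hence $\ind(E_T,E')=\Index(T_+)=\Ind(S)$. By \eqref{eq:FR} and polynomial
approximation, $\|PG(F_R)P-G(T)\|\to0$. Thus $\|E-E_T\|<1$ for large $R$, and
$m_R=\ind(E,E')=\ind(E_T,E')=\Ind(S)$.

\emph{Odd $d$.} Here $u=e^{i\pi F_R}$. Fix $R$ so large that $m_R=\Ch(S)$ and
$\|[F_R,U]\|<1/\pi$. Replace the two compact off-diagonal corners of $U$, relative to $\Pi$, by
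finite rank approximants. Call the result $T$ and set $U'=T(T^*T)^{-1/2}$. The unitary $U'$ is
as close to $U$ as we wish, and the binomial series shows that $[\Pi,U']$ is trace class. So
$B=U'^*F_RU'-F_R$ is trace class, with $\|B\|<1/\pi$. For
$V_t=e^{-i\pi F_R}e^{i\pi(F_R+tB)}$, $0\le t\le1$, we have $\|V_t-1\|<1$ and, by Duhamel's
formula, $\frac d{dt}\Tr\log V_t=i\pi\Tr B$. Therefore
\[
 -\tfrac1{2\pi i}\Tr\log(u^*U'^*uU')=-\tfrac12\Tr B=\Tr(\Pi-U'^*\Pi U')=\Index(\Pi U'\Pi).
\]
Let $U'\to U$. The left side tends to $m_R$, because $u+1$ has finite rank. The right side is
eventually equal to $\Ind(S)$.
\end{proof}

\subsection{Spectral and mobility gaps for a single configuration}

The hypotheses of Theorem~\ref{thm:main} can be read off from the sizes of the matrix
elements. This rests on the following inequality, proved in Section~\ref{app:GN}.

\begin{lemma}\label{lem:GN}
Let $q>2$, let $f$ be a bounded function on $\calL$ and let $\|a\|\le1$. Then
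\[
 \|[f,a]\|_q^q\le C_q\sum_{x,y\in\calL}|f(x)-f(y)|^q\,\|a_{xy}\|_2^2 .
\]
\end{lemma}

\begin{prop}\label{prop:mom}
Let $q>2$ and suppose that
\[
 M_q(S):=\sum_{x,y\in\calL}\Big(\frac{|x-y|}{1+|x|+|y|}\Big)^q\|S_{xy}\|_2^2<\infty .
\]
Then $S$ is $q$-local and $[F,S]$ is compact. In particular, $M_{d+2}(S)<\infty$ implies
$\Ch_R^w(S)\to\Ind(S)$.
\end{prop}

\begin{proof}
The functions $g=f_R$, for fixed $f\in C_c^\infty$ and all $R\ge1$, satisfy
$|g(x)-g(y)|\le C|x-y|/(1+|x|+|y|)$. So do the functions $g=x_j/\langle x\rangle$. Both claims
follow from Lemma~\ref{lem:GN}, the first one by dominated convergence.
\end{proof}

Under faster decay, the window can be removed.

\begin{cor}\label{cor:every}
Let $\calL$ be uniformly discrete. Suppose that, for some $\mu\ge0$ and all $k$,
\begin{equation}\label{eq:mob}
 \|S_{xy}\|\le C_k\langle x\rangle^\mu\langle x-y\rangle^{-k}.
\end{equation}
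Then $\TV\,\cf(S)$ exists and equals $\Ind(S)$. If $\mu=0$, then
$\Ch^w_R(S)=\Ind(S)+O(R^{-2})$.
\end{cor}

\begin{proof}
As $\|S_{xy}\|\le1$, taking small powers shows that \eqref{eq:mob} holds for every $\mu>0$.
Matrices with this property form an algebra that is closed under the $\partial_j$. So
$M_{d+2}(S)<\infty$, $\cf(S)$ is a well-defined matrix, and
$\cf(S)_{xx}=O(\langle x\rangle^\mu)$ for all $\mu>0$. Lemma~\ref{lem:GN} gives
$\eps_R^{d+2}=O(R^{\mu-2})$ for all $\mu>0$, and also for $\mu=0$ if \eqref{eq:mob} holds with
$\mu=0$. This proves the last assertion.

For $R^{-1}\le s\le\frac12$, choose windows $w$ that are constant on $B_{1-s}$ and satisfy
$\|w\|_{C^k}\le C_ks^{-k}$ for all $k\ge0$. Moving all factors $w_R$ in \eqref{eq:chR} to the
left costs $O(s^{-1}R^{\mu-1})$. Replacing $w_R^{d+1}$ by $\chi_R/|B_1|$ then costs
$O(sR^\mu)$. By Theorem~\ref{thm:main},
\[
 \frac{\Tr(\chi_R\cf(S)\chi_R)}{|B_R|}-\Ind(S)
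 =O\Big(R^\mu\big(s^{-l(d+1)}R^{-2}+s^{-1}R^{-1}+s\big)\Big),
\]
where we may assume $l\ge1$. Take $s=R^{-1/(l(d+1))}$ and $\mu<1/(l(d+1))$.
\end{proof}

\begin{remark}
Elements of the smooth algebra of \cite{BP} satisfy \eqref{eq:mob} with $\mu=0$. Hence the
spectral gap formulas of that paper hold for \emph{every} pattern in the hull. With $\mu>0$,
\eqref{eq:mob} is a deterministic mobility gap condition of the kind introduced on $\Z^2$ in
\cite{EGS}. $\Diamond$
\end{remark}

A second criterion uses finite sections of the derivatives.

\begin{lemma}\label{lem:crit}
For $1\le r\le r'$, let $\beta(r,r')=\frac1{r'}\max_j\|\chi_{r'}(\partial_jS)\chi_r\|_q$.
Suppose that $\beta(r,r)\to0$ as $r\to\infty$, and that $\beta(r,r')\le C(r/r')^\gamma$ for some
$\gamma>0$. Then $S$ is $q$-local and $[F,S]$ is compact.
\end{lemma}

\begin{proof}
Let $h$ be smooth on $\R^{2d}$. On matrices supported in $B_r\times B_r$, entrywise
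multiplication by $h(x/r,y/r)$ is bounded for $\|\cdot\|_q$, uniformly in $r$. This follows by
expanding $h$ in a Fourier series. On $|x-y|\ge\frac14$ we can write
$1=\sum_jh_j(x,y)(x_j-y_j)$ with smooth $h_j$. Hence
\begin{equation}\label{eq:shell}
 \|(\chi_{r'}-\chi_{r'/2})S\chi_r\|_q\le C(r/r')^\gamma\qquad\text{for }r'\ge4r .
\end{equation}
By rescaling, it suffices to consider $f\in C_c^\infty(B_1)$. Writing
$f(x)-f(y)=\sum_jh_j(x,y)(x_j-y_j)$ gives
$\|\chi_{MR}[f_R,S]\chi_{MR}\|_q\le C_M\beta(MR,MR)\to0$ for each $M\ge2$. Summing
\eqref{eq:shell} over dyadic shells bounds the rest of $[f_R,S]$ by $CM^{-\gamma}$. So $S$ is
$q$-local.

Let $E_0=\chi_1$ and $E_k=\chi_{2^k}-\chi_{2^{k-1}}$. Decompose $[\hat X_j,S]$ into the block
diagonals $\sum_kE_{k+m}[\hat X_j,S]E_k$, $m\in\Z$. By \eqref{eq:shell}, their norms are
$O(2^{-\gamma|m|})$. For fixed $m$ and large $k$, the function $\hat x_j$ agrees on both shells
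with $f_{2^k}$, for a single $f\in C_c^\infty$. So the finite rank blocks tend to zero and each
diagonal is compact.
\end{proof}

\subsection{Stationary patterns and the Sobolev regime}

Let $\R^d$ act measurably on a standard probability space $(\Omega,\bP)$, preserving $\bP$. Let
$\calL_\omega$ be a random pattern of finite intensity with $\calL_{\omega+v}=\calL_\omega+v$.
Let $\calM$ be the von Neumann algebra of bounded measurable families $a=(a_\omega)$ that are
covariant under the magnetic translations of a constant field. It carries the finite trace
$\calT(a)=\E\Tr(\chi_1a_\omega)/|B_1|$ (see \cite{LPV}) and the automorphisms
$\alpha_t(a)=e^{it\cdot X}ae^{-it\cdot X}$. We write $L^q=L^q(\calM,\calT)$, for which H\"older's
inequality holds \cite{FK}.

For $a\in\calM$ we have
\begin{align}
 \|\chi_{r'}a\chi_r\|_q^q&\le\Tr(\chi_{r'}|a^*|^q)^{1/2}\,\Tr(\chi_r|a|^q)^{1/2},&&q\ge1,\label{eq:sec1}\\
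 \|a\chi_r\|_q^q&\le\Tr(\chi_r|a|^q),&&q\ge2.\label{eq:sec2}
\end{align}
Here \eqref{eq:sec2} is Jensen's inequality. The bound \eqref{eq:sec1} follows from it by
H\"older's inequality, after writing $a=|a^*|^{1/2}v|a|^{1/2}$ with a partial isometry $v$. In
particular,
\begin{equation}\label{eq:sec3}
 \E\|\chi_ra\chi_r\|_q^q\le|B_r|\,\|a\|_{L^q}^q .
\end{equation}
So elements of $L^q$ have almost surely defined matrices, and \eqref{eq:sec1} extends to them by
spectral truncation. The ergodic theorem for stationary random measures \cite[Sec.~12.2]{DVJ}
shows that, for $a\in L^1$, the limit $\TV(a_\omega)$ exists almost surely and in $L^1(\bP)$. It
is translation invariant and has mean $\calT(a)$.

We write $S\in W^{1,d}$ if the matrices $\partial_jS$ come from elements of $L^d$. For $q>d$, we
write $S\in W^{d/q,q}$ if
\[
 \int_{\R^d}\|\alpha_t(S)-S\|_{L^q}^q\,\frac{dt}{|t|^{2d}}<\infty .
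\]

\begin{thm}\label{thm:stat}
Let $S\in\calM$ be a flat Hamiltonian that satisfies one of the following:
\begin{enumerate}
\item[(a)] $\E\sum_{x\in\calL\cap B_1}\sum_{y\in\calL}|x-y|^d\,\|S_{xy}\|_2^2<\infty$;
\item[(b)] $S\in W^{d/(d+2),\,d+2}$;
\item[(c)] $S\in W^{1,d}$.
\end{enumerate}
Then, almost surely, $S_\omega$ is $(d+2)$-local, $[F,S_\omega]$ is compact, and
$\Ch_R^w(S_\omega)\to\Ind(S_\omega)$ for all windows. In case (c), moreover,
\[
 \Ind(S_\omega)=\TV\big(\cf(S)_\omega\big)\quad\text{almost surely},
\]
and this equals $\calT(\cf(S))$ if $\bP$ is ergodic.
\end{thm}

\begin{proof}
Set $q=d+2$.

(a) We have $\int\big(|v|/(1+|z|+|z+v|)\big)^q\,dz\le C|v|^d$. By stationarity,
$\E M_q(S)<\infty$, so Proposition~\ref{prop:mom} applies.

(b) Choose Schwartz functions $\varphi_j$ with $\int\varphi_j(t)e^{it\cdot v}dt=v_j$ for
$|v|\le2$. For $r\le r'$,
\[
 \frac1{r'}\chi_{r'}(\partial_jS)\chi_r=\int\varphi_j(t)\,\chi_{r'}\big(\alpha_{t/r'}(S)-S\big)\chi_r\,dt .
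\]
By \eqref{eq:sec2}, $\E\,\beta(r,r')^q\le C(r/r')^d\,g(r')$, where
\[
 g(r')=r'^{\,2d}\sum_j\int|\varphi_j(r't)|\,\|\alpha_t(S)-S\|_{L^q}^q\,dt .
\]
Since $\sum_m2^{2dm}|\varphi_j(2^mt)|\le C|t|^{-2d}$, the series $\sum_mg(2^m)$ converges.
Hence
\[
 \sum_{0\le k\le m}2^{(m-k)d/2}\beta(2^k,2^m)^q
\]
has finite expectation. The hypotheses of Lemma~\ref{lem:crit} therefore hold almost surely for
dyadic radii, and by monotonicity of the norms for all radii.

(c) Since $\|\cdot\|_q\le\|\cdot\|_d$, \eqref{eq:sec1} with exponent $d$ and the ergodic theorem
give $\beta(r,r')\le C_\omega(r/r')^{1/2}$. By spectral truncation, write
$i\partial_jS=a_j'+a_j''$ with self-adjoint summands, $a'_j\in\calM$ and $\|a_j''\|_{L^d}$
small. Almost surely $\|\chi_ra_j'\chi_r\|_q=O(r^{d/q})=o(r)$. So
\[
 \limsup_{r\to\infty}\beta(r,r)^d\le C\sum_j\TV(|a_j''|^d).
\]
The right side has arbitrarily small mean, so Lemma~\ref{lem:crit} applies.

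It remains to identify the limit in case (c). For $a_0\in\calM$ and $a_1,\dots,a_d\in L^d$, put
\[
 Z_R=R^{-d}\Tr(w_Ra_0\,w_Ra_1\cdots w_Ra_d)-R^{-d}\Tr(w_R^{d+1}a_0a_1\cdots a_d).
\]
We claim that $\E|Z_R|\to0$. By \eqref{eq:sec3} and H\"older's inequality,
$\E|Z_R|\le C\|a_0\|\prod_{j\ge1}\|a_j\|_{L^d}$, so we may assume that all $a_j$ lie in $\calM$.
Then $|Z_R|\le CR^{-d}\|w_R\|_2\sum_j\|[w_R,a_j]\|_2$. Now $\E\|w_R\|_2^2=O(R^d)$, while
\[
 R^{-d}\,\E\|[w_R,a]\|_2^2=\frac1{|B_1|}\,\E\sum_{x\in\calL\cap B_1}\sum_{y\in\calL}\|a_{xy}\|_2^2
 \int\Big|w(z)-w\Big(z+\frac{y-x}R\Big)\Big|^2dz
\]
tends to zero by dominated convergence. This proves the claim. Take $w$ radial and
non-increasing. Then $w^{d+1}$ is an average of normalized indicators of balls, so
$\Ch^w_R(S)\to\TV\,\cf(S)$ in $L^1(\bP)$.
\end{proof}

\begin{remark}
By cyclicity, $\calT(\cf(S))$ equals
\[
 \frac{(-2\pi i)^n}{n!}\sum_\rho(-1)^\rho\,\calT\Big(P\prod_j\partial_{\rho(j)}P\Big)
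 \quad\text{or}\quad
 -\frac{(2\pi i)^nn!}{d!}\sum_\rho(-1)^\rho\,\calT\Big(\prod_jU^*\partial_{\rho(j)}U\Big),
\]
for even and odd $d$ respectively. The Sobolev algebra of \cite{BP} lies in $W^{1,d}$, so (c)
contains the mobility gap theorems of that paper, with two differences of normalization. Our
trace is taken per unit Lebesgue volume rather than per site. Our odd constant is $-\frac12$
times the one printed there; it gives the correct value $-1$ for the right shift on $\Z$. For
$d\ge2$, the semifinite counterpart of (c) is due to \cite{SS}. The gain in regularity over
\cite{SS} is (b), together with (c) for $d=1$. $\Diamond$
\end{remark}

\section{Optimality of the exponent}

The examples in this section are direct sums of finite systems, which we call molecules. As in
\cite[App.~C]{Ki}, we regard the traces in \eqref{eq:kernel} as coefficients of a chain of
oriented simplices $[x_0,\dots,x_d]$. The boundary operator is denoted by $\bd$.

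\subsection{Molecules}

\begin{lemma}\label{lem:mol}
On the sites $0,\dots,d+1$, with $N=1$, there are flat Hamiltonians $S(\tau)$, $\tau\ge0$, such
that $S(0)$ is diagonal in the sites, $\|S(\tau)-S(0)\|\le2\tau$, and
\[
 c_d\sum_{x_0,\dots,x_d}\tr\big(JS(\tau)_{x_0x_1}\cdots S(\tau)_{x_dx_0}\big)[x_0,\dots,x_d]
 =\kappa(\tau)\,\bd[0,\dots,d+1].
\]
Here $\kappa$ is real and continuous, and $\kappa(\tau)=\kappa_0\tau^{d+2}+O(\tau^{d+3})$ with
$\kappa_0>0$.
\end{lemma}

\begin{proof}
Arrange the sites in a ring. Let $H$ be the Hermitian nearest neighbour matrix with
$H_{j,j+1}=1$ for $j\le d$ and $H_{d+1,0}=z$, where $|z|=1$. For odd $d$, take $U=e^{i\tau H}$.
For even $d$, take $S=\Sigma e^{i\tau H}$ with $\Sigma=\mathrm{diag}((-1)^j)$. This is a
self-adjoint unitary because $\Sigma H=-H\Sigma$.

The expression \eqref{eq:Psi} is an alternating $(d+1)$-form on the $(d+2)$-dimensional space of
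functions on the sites. By the proof of Lemma~\ref{lem:rules}(i), it vanishes if one argument is
constant. Hence $c_d\Psi(f_0,\dots,f_d)=\kappa\det(1,f_0,\dots,f_d)$ for some $\kappa$, which is
the stated identity of chains. Evaluating on indicators of sites gives
\[
 \kappa(\tau)=\pm c_d\sum_{\rho\in\Sym_{d+1}}(-1)^\rho
 \tr\big(JS_{\rho(0)\rho(1)}\cdots S_{\rho(d)\rho(0)}\big).
\]
Complex conjugation reverses $\rho(1),\dots,\rho(d)$ and so multiplies the sum by $(-1)^n$. As
$c_d\in i^n\R$, $\kappa$ is real.

The coefficient of $\tau^k$ is a sum over closed walks of length $k$ that visit $0,\dots,d$. A
walk that winds around the ring has length at least $d+2$. One that does not has even length at
least $2d$. For even $d$ we have $2d\ge d+2$, and for odd $d$ the function $\kappa$ is odd. So
$\kappa=O(\tau^{d+2})$, and the coefficient of $\tau^{d+2}$ is a combination of $z$, $1$ and
$\bar z$. The term in $z$ comes from the $d+1$ rotations $\rho$ of $(0,\dots,d)$. By cyclicity of
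the trace, they give equal non-zero contributions. Thus $\kappa_0\ne0$ for a suitable $z$.
Exchanging the labels of two sites, if necessary, makes $\kappa_0$ positive.
\end{proof}

We place molecules on $(d+1)$-simplices with vertices in $\Z^d$, using disjoint orbitals, and put
$P=0$ or $U=1$ on unused orbitals. The Fredholm operator in the index pairing is then a direct
sum of square matrices. So $\Ind(S)=0$ whenever $[F,S]$ is compact. By \eqref{eq:kernel}, a
molecule on $\sigma$ contributes $\kappa(\tau)\,g_R(\bd\sigma)$ to $\Ch_R^w(S)$, where
\[
 g_R[x_0,\dots,x_d]=R^{-d}\vol[x_0,\dots,x_d]\prod_jw(x_j/R).
\]
This contribution vanishes if all edges of $\sigma$ have length at least $2R$.

To keep different scales apart, fix a $2$-adic integer $\zeta$ and let
\[
 \calL_k=\{z\in\Z^d:\ z_1+\zeta\equiv2^{k-1}\bmod 2^k\},\qquad k\ge1 .
\]
These sets are disjoint. The set $\calL_k$ has density $2^{-k}$ and is invariant under
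$2^k\Z^d$.

\subsection{Arbitrary Chern numbers at index zero}

\begin{thm}\label{thm:sharp}
Let $d\ge1$ and $\nu\in\R$. There is an ergodic family $S$ of flat Hamiltonians over translates
of $\Z^d$ that belongs to $W^{d/q,q}$ for all $q>d+2$ and has the following properties for every
$\omega$.
\begin{enumerate}
\item[(i)] $S_\omega$ is $q$-local for all $q>d+2$, and
$\sup_{R\ge1}\|[f_R,S_\omega]\|_{d+2}<\infty$ for all $f\in C_c^\infty$.
\item[(ii)] $S_\omega$ is a norm limit of periodic flat Hamiltonians of finite range,
$[F,S_\omega]$ is compact, and $\Ind(S_\omega)=0$.
\item[(iii)] $\Ch_R^w(S_\omega)\to\nu$ for every window $w$.
\end{enumerate}
\end{thm}

\begin{proof}
The finite real chains of oriented simplices with vertices in $\Z^d$ form a free resolution of
$\R$ over $\R[\Z^d]$. Modulo translations, they therefore compute the group homology, and
$H_d(\Z^d;\R)\cong\R$. The functional $\vol$ vanishes on boundaries. It does not vanish on the
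standard triangulation of the unit cube, which is a cycle modulo translations. Hence a $d$-cycle
of volume zero is a boundary. Choose a cycle $c$ with $\vol(c)=\nu$, and let $D$ be dilation by
$4$. Then, modulo translations,
\begin{equation}\label{eq:bdry}
 c-4^{-d}Dc=\sum_{i=1}^Ia_i\,\bd\sigma_i,\qquad a_i>0,
\end{equation}
for suitably oriented $(d+1)$-simplices $\sigma_i$.

Let $k_0$ be large. For $k\ge k_0$, choose $\tau_{k,i}$ with
\[
 \kappa(\tau_{k,i})=a_i\,2^k4^{-kd},\qquad \tau_{k,i}\le C\tau_k,\qquad
 \tau_k:=(2^k4^{-kd})^{1/(d+2)} .
\]
For each $k\ge k_0$, each $i$ and each $z\in\calL_k$, place the molecule $S(\tau_{k,i})$ on
$z+D^k\sigma_i\subset\calL_k$. It uses the orbital $(i,j)$ at its $j$-th vertex, so no orbital is
used twice. Finally, translate the whole system by $v\in\R^d$. The result depends only on the
class $\omega$ of $(v,\zeta)$ modulo the subgroup $\{(z,z_1):z\in\Z^d\}$. These classes form a
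compact group in which $\R^d$ is dense, so its Haar measure is ergodic.

Each generation $k$ is periodic and of finite range, and $\tau_k\to0$. This gives (ii). For
$q>d+2$,
\[
 \int\|\alpha_t(S)-S\|^q_{L^q}\frac{dt}{|t|^{2d}}
 \le C\sum_k2^{-k}\tau_k^q\int\min(1,4^k|t|)^q\frac{dt}{|t|^{2d}}
 \le C\sum_k\tau_k^{q-d-2}<\infty .
\]
At most $C\max(2^{-k}R^d,R^{d-1})$ molecules of generation $k$ meet the support of $f_R$.
Splitting the sum at $2^k=R$, we obtain for $q\ge d+2$
\[
 \|[f_R,S_\omega]\|_q^q\le C\sum_k\tau_k^{q-d-2}\Big(\frac R{4^k}\Big)^d\min\Big(1,\frac{4^k}R\Big)^q+CR^{-d}.
\]
This is bounded for $q=d+2$ and tends to zero for $q>d+2$, which gives (i).

For (iii), introduce the translation invariant cochain
\[
 \bar g_R[x_0,\dots,x_d]=\vol[x_0,\dots,x_d]\int\prod_jw(z+x_j/R)\,dz .
\]
Only generations with $4^k<2R$ contribute. For these, the lattice coset $\calL_k/R$ has mesh at
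most $\sqrt{2/R}$. By Poisson summation, uniformly in such $k$,
\[
 \sum_{z\in v+\calL_k}g_R\big(\bd(z+D^k\sigma_i)\big)=2^{-k}\bar g_R(D^k\bd\sigma_i)+O(R^{-1}).
\]
For $4^k\ge2R$, the cochain $\bar g_R\circ D^k$ is zero. Multiply by $\kappa(\tau_{k,i})$ and
sum. By \eqref{eq:bdry}, the sum telescopes:
\[
 \Ch_R^w(S_\omega)=\sum_{k\ge k_0}4^{-kd}\,\bar g_R\big(D^kc-4^{-d}D^{k+1}c\big)+O(R^{-1})
 =4^{-k_0d}\,\bar g_R(D^{k_0}c)+O(R^{-1}).
\]
As $\bar g_R\to\vol$ pointwise, the limit is $\vol(c)=\nu$.
\end{proof}

\begin{remark}
Changing the summation method does not repair the formula. The same telescoping shows that the
disorder average of the chain in \eqref{eq:kernel}, per site and modulo translations, is the
\emph{finite} chain $4^{-k_0d}D^{k_0}c$. Once the orderings of each simplex are grouped
together, the averaged Chern sum has finitely many non-zero terms, and they add up to $\nu$. So
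any translation invariant weights that are symmetric in the vertices and tend to $1$ return
$\nu$ and not the index. For $d=1$, results of this type are known even for scalar periodic
symbols \cite{Ci,FI}. Our examples are matrix-valued and limit-periodic, and do not imply
those results. $\Diamond$
\end{remark}

\subsection{The moment condition and the rate}

\begin{thm}\label{thm:sharp2}
For every $d\ge1$, there are flat Hamiltonians $S'$ and $S''$ over $\Z^d$, both of index zero,
such that for every window $w$:
\begin{enumerate}
\item[(i)] $S'$ is periodic of finite range, and $R^2\Ch^w_R(S')$ has a non-zero limit;
\item[(ii)] $M_q(S'')<\infty$ for all $q>d+2$, and $\Ch^w_R(S'')$ has no limit.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\tau$ with $\kappa=\kappa(\tau)\ne0$, and let $\sigma=[0,e_1,\dots,e_d,-e_1]$. Consider a
molecule on $Rx+\ell\sigma$, and put $s=\ell/R$ and $w_\pm=w(x\pm se_1)$. Only three faces have
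non-zero volume, and the contribution of the molecule is
\[
 \pm\kappa s^d\big(w(x)(w_++w_-)-2w_+w_-\big)\prod_{j=2}^dw(x+se_j)
 =\pm\kappa s^{d+2}\big(h(x)+O(s)\big).
\]
The sign is fixed, and $h=w^{d-1}(2w'^{\,2}-ww'')$, where primes denote derivatives in $x_1$.
Integration by parts gives $\int h=(d+2)\int w^{d-1}w'^{\,2}>0$.

(i) Place a molecule on $z+\sigma$ for every $z\in\Z^d$, with $N=d+2$. A Riemann sum gives
$R^2\Ch_R^w(S')\to\pm\kappa\int h$.

(ii) Let $\ell_k=2^{(d+3)^k}$, $R_k=(2^{-k}\ell_k^{d+2})^{1/2}$ and $s_k=\ell_k/R_k$. Then
$2^{-k}R_k^ds_k^{d+2}=1$, and both $s_k$ and $R_{k-1}/\ell_k$ tend to zero faster than
exponentially. Place a molecule on $z+\ell_k\sigma$ for each $z\in\calL_k$ with
$R_k/k\le|z|\le2R_k$. Generation $k$ has $O(s_k^{-d-2})$ molecules, so
\[
 M_q(S'')\le C\sum_kk^qs_k^{q-d-2}<\infty\qquad\text{for }q>d+2 .
\]
In particular $[F,S'']$ is compact. Generation $j$ contributes $O((R_j/R)^{d+2})$ to
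$\Ch_R^w(S'')$ if $R\ge R_j$, and nothing if $2R\le\ell_j$. At $R=R_k$, the contribution of
generation $k$ tends to $\pm\kappa\int h$. Hence $\Ch_R^w(S'')$ tends to this non-zero value
along $R=R_k$, and to zero along $R=\ell_k/2$.
\end{proof}

\section{Discussion and conclusions}

The quantization of the Chern number does not rely on self-averaging. Theorem~\ref{thm:main}
applies to one sample, and its constants do not depend on the pattern or on the number of
orbitals. For rapidly decaying $S$ over a uniformly discrete pattern, the finite-volume error is
$O(R^{-2})$ in every configuration, and Theorem~\ref{thm:sharp2} shows that this rate is
attained. Ergodicity is needed only to ensure that different samples give the same integer.

The error bound also gives stability under deformations of the pattern. Suppose that
$(\calL_t,S_t)$, $0\le t\le1$, is such that each finite sum $\Ch_R^w(S_t)$ is continuous in $t$,
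that each $S_t$ is $(d+2)$-local, and that $\eps_R\to0$ uniformly in $t$. Then $\Ch(S_t)$ is an
integer-valued uniform limit of continuous functions, hence constant. This applies even if the
path leads from a crystal to an amorphous pattern and carries no ergodic measure.

We have not proved Anderson localization for any amorphous model. Theorem~\ref{thm:stat}(a)
reduces the input needed from such a proof to a single moment of the Fermi projection or
unitary. Our optimality statements concern the Chern formula and the scales of conditions
considered here. They do not say that $(d+2)$-locality is necessary for each individual
operator, and they do not exclude computing the index at lower regularity from a signature or a
logarithm, as in \eqref{eq:meven} and \eqref{eq:modd}.

\section{Appendix: Background on indices and commutators}

\subsection{The index of a pair of projections}\label{app:ind}

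For orthogonal projections with compact difference, set
\[
 \ind(E,E')=\dim\Ker(E-E'-1)-\dim\Ker(E-E'+1).
\]
This vanishes if $\|E-E'\|<1$. We use the following results of \cite{ASS}.
\begin{enumerate}
\item[(i)] If all differences are compact, then $\ind(E,E'')=\ind(E,E')+\ind(E',E'')$.
\item[(ii)] If $E-E'$ is trace class, then $\ind(E,E')=\Tr(E-E')$.
\item[(iii)] If $U$ is unitary and $[\Pi,U]$ is compact, then
$\Index(\Pi U\Pi)=\ind(\Pi,U^*\Pi U)$.
\end{enumerate}
If $V-1$ is trace class and $\|V-1\|<1$, then $\exp\Tr\log V=\det V$. Along a path of such
operators that is $C^1$ in trace norm, $\frac d{dt}\Tr\log V_t=\Tr(V_t^{-1}\dot V_t)$. See
\cite{Si} for Fredholm determinants.

\subsection{Proof of Lemma~\ref{lem:GN}}\label{app:GN}

We use real interpolation. We may assume that $f$ is real and that the right side is finite. Put
$\Delta_{xy}=f(x)-f(y)$. Choose $\psi\in C_c^\infty(\R)$ with $\psi(s)=s$ on $[-1,1]$ and
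$|s-\psi(s)|\le|s|$ everywhere, and write $\psi(s)=\int\hat\psi(k)e^{iks}dk$. For $t>0$, the
operator
\[
 a_t=t\int\hat\psi(k)\,e^{ikf/t}\,a\,e^{-ikf/t}\,dk
\]
has norm at most $C_0t$ and matrix elements $t\psi(\Delta_{xy}/t)a_{xy}$. Therefore
\[
 \|[f,a]-a_t\|_2^2\le\sum_{|\Delta_{xy}|>t}|\Delta_{xy}|^2\|a_{xy}\|_2^2<\infty .
\]
So $[f,a]$ is compact, and the number $\mathcal N(t)$ of its singular values above $(C_0+1)t$ is
at most $t^{-2}$ times this sum. Consequently,
\[
 \|[f,a]\|_q^q=q(C_0+1)^q\int_0^\infty t^{q-1}\mathcal N(t)\,dt
 \le\frac{q(C_0+1)^q}{q-2}\sum_{x,y}|\Delta_{xy}|^q\|a_{xy}\|_2^2 .\qquad\square
\]

\end{document}
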